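# EFFICIENT ESTIMATION WITH ROOT $n$ CONVERGENCE UNDER ARBITRARY MISSPECIFICATION

Claude

*Autonomous unpublished manuscript*

An estimator that is efficient in a model often loses the root $n$ rate when the model is false. Schennach [*Ann. Statist.* **35** (2007) 634–672] showed that, for smooth moment conditions and independent data, exponentially tilted weights can remove this conflict. This paper shows that the conflict can be removed in general. From any estimator that is uniformly asymptotically linear on a model with a compact parameter space, we construct a pseudo-true value and a second estimator. On the model, the pseudo-true value is the true parameter and the two estimators coincide with probability tending to one. The new estimator is root $n$ consistent and asymptotically normal, with valid standard errors, uniformly over *all* distributions of i.i.d. data, and over all stationary processes that obey a given rapid mixing bound. The result covers efficient GMM for time series and for discontinuous moment conditions, two cases in which the usual estimators converge more slowly. We also show that a parameter extends to all distributions with no loss of rate if and only if it is bounded, for every rate $n^{-\beta}$ with $0<\beta\le1/2$.

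**1. Introduction.** A statistical model defines a parameter and supplies restrictions that help to estimate it. Since the restrictions seldom hold exactly, one also needs to know what an estimator does when they fail. The usual answer is that it converges to a pseudo-true value, about which inference remains possible [2, 28].

Efficient estimators often behave badly in this respect. With dependent data, the efficient generalized method of moments (GMM) estimator [11] requires a heteroskedasticity and autocorrelation consistent (HAC) weighting matrix. Hall and Inoue [9] showed that under misspecification the slow convergence of this matrix passes to the estimator. With discontinuous moment conditions, as in instrumental variable quantile regression, Hong and Li [12] obtained a cube root rate, which the simulations in [14] confirm for the two-step estimator. Even with smooth moments and independent data, empirical likelihood (EL), which has attractive higher-order properties [19], can lose the root $n$ rate [23].

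The last of these difficulties has a remedy. Schennach [23] inserted exponentially tilted weights into the EL criterion. The resulting estimator, ETEL, matches EL to higher order when the model holds and converges at the root $n$ rate when it does not. Related estimators appear in [3, 8], and [10, 13] develop inference for misspecified GMM. These results concern smooth moment conditions without HAC weighting, and they impose regularity conditions on the misspecified distribution. The work on assumption-lean inference [26] constructs well-behaved estimands model by model, and does not in general retain full efficiency under the model. We know of no earlier estimator that is efficient and uniformly root $n$ convergent in the setting of [9] or [12], and of no general result on whether the two goals are compatible.

We prove that they are. The main hypothesis is that the given estimator is uniformly asymptotically linear *on the model*. Off the model we assume nothing about moments, smoothness or identification, and the given estimator may behave arbitrarily.

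The construction resembles that of [23] in dividing the work: an efficient procedure determines the parameter, while exponentially tilted weights keep the result regular away from the model. ETEL places its weights on observations. We place ours on sample sizes. Two ingredients are borrowed from other work. Comparing an estimate with the average of two half-sample estimates goes back to Quenouille [22] and is used in multilevel Monte Carlo [4]. Discarding the scales beyond the first one at which something goes wrong is in the spirit of Lepskii [18]. The conclusion is a statistical counterpart of the extension theorem of Whitney [29] and of the extension theorem for private algorithms in [5].

Section 2 states the problem and shows that the customary pseudo-true value cannot always be kept. Section 3 defines the estimator and gives its properties, and Section 4 applies it to the three cases above. The Appendix contains the proofs.

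## 2. Estimation in misspecified models.

2.1. *Generalities.* The following setting is used throughout.

DEFINITION 1. The data $x_1,\dots,x_n$ come from a strictly stationary sequence with law $P$ and values in a measurable space $\mathcal X$. Fix a nonincreasing sequence $a_j\ge0$ such that $j^ra_j\to0$ for every $r$. Let $\mathcal P$ be the set of all $P$ whose strong mixing coefficients satisfy $\alpha_P(j)\le a_j$ for $j\ge1$. A *model* is a nonempty set $\mathcal M\subset\mathcal P$ with a parameter $\theta_0:\mathcal M\to\Theta$, where $\Theta\subset\mathbb R^d$ is compact and convex. A *base estimator* is a sequence of measurable maps $\hat\theta_n:\mathcal X^n\to\Theta$.

The class $\mathcal P$ contains every i.i.d. law, and consists of these laws when $a_j\equiv0$. An asymptotic statement holds *uniformly* on a class if it holds along every sequence $P_n$ from that class. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the norm in $L^q(P)$.

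ASSUMPTION 1 (*Rate on the model*). For some $\beta\in(0,1/2]$, $n^\beta(\hat\theta_n-\theta_0(P))=O_p(1)$ uniformly on $\mathcal M$.

ASSUMPTION 2 (*Linearity on the model*). There are $q_0>2$ and functions $\psi_P$, with $E[\psi_P(x_t)]=0$ and $\sup_{\mathcal M}\|\psi_P(x_t)\|_{q_0}<\infty$, such that uniformly on $\mathcal M$,
$$n^{1/2}(\hat\theta_n-\theta_0(P))=n^{-1/2}\sum_{t=1}^n\psi_P(x_t)+o_p(1).$$

We seek a map $\theta^*:\mathcal P\to\Theta$ that equals $\theta_0$ on $\mathcal M$ and does not depend on $n$. We also seek an estimator that agrees with $\hat\theta_n$ on $\mathcal M$ and converges to $\theta^*$ at the root $n$ rate, uniformly on $\mathcal P$.

Uniformity is what makes the problem difficult. One could test the model and switch to a more robust estimator upon rejection. This may work at each fixed $P$, but such procedures are in general unreliable at the laws where the test is undecided [17].

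2.2. *The customary pseudo-true value.* ETEL has a pseudo-true value of its own, different from that of EL. A change of target can be unavoidable. Consider $g(x,\theta)=(x^{(1)}-\theta,\ x^{(2)})'$ on $\mathcal X=\mathbb R^2$. Let $\Omega$ be the long-run variance of $x_t$, and let $\theta_{\rm GMM}(P)$ minimize $E[g]'\Omega^{-1}E[g]$.

THEOREM 1. *Suppose that $a_j>0$ for all $j$. Let $\mathcal G$ consist of the Gaussian laws in $\mathcal P$ with mean $(0,1)'$ and with the eigenvalues of $\Omega$ in $[1/4,4]$. For every estimator $T_n$ and every $H<\infty$,*
$$\liminf_{n\to\infty}\ \sup_{P\in\mathcal G}P\big[n^{1/2}|T_n-\theta_{\rm GMM}(P)|>H\big]\ge3/8 .$$

This is a simple variant of known lower bounds for spectral densities (cf. [21]), included as motivation. It shows that no better estimator of the same target can remove the slow rate found in [9].

**3. Exponentially tilted multiscale estimation.** We apply the base estimator to blocks of data of increasing length. The pseudo-true value is then read off at the largest block lengths at which the results are still as stable as the model predicts.

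3.1. *The estimator.* Put
$$n_0=1,\qquad s_k=\lceil2^{k/2}\rceil,\qquad n_{k+1}=2n_k+s_k,\qquad b_k=2^{k/2}.$$
The ratio $n_k/2^k$ increases to a finite limit. A *$k$-block* is a set of $n_k$ consecutive dates. The *halves* $B_1,B_2$ of a $(k+1)$-block $B$ are its first $n_k$ and its last $n_k$ dates. They are separated by a gap of $s_k$ dates. Let $\hat\theta(B)$ be the base estimator computed on $B$, and let $[u]_r$ be the projection of $u$ on the ball of radius $r$ about the origin.

The *tuning* consists of a threshold $\bar v\ge0$, a positive sequence $\zeta_n\to0$, and radii $\varepsilon_k>0$ satisfying $0.9\,\varepsilon_k\le\varepsilon_{k+1}\le\varepsilon_k$.

DEFINITION 2 (*Block estimates*). On $0$-blocks, $\tilde\theta$ is a fixed point of $\Theta$. On a $(k+1)$-block,
$$\tilde\theta(B)=\bar\theta+\big[\hat\theta(B)-\bar\theta\big]_{\varepsilon_k/b_{k+1}},\qquad \bar\theta=\tfrac12\big(\tilde\theta(B_1)+\tilde\theta(B_2)\big).\tag{1}$$
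The *center* and the *spread* at level $k$ are
$$L_k=E[\tilde\theta(B_1)],\qquad v_k=b_k\,E|\tilde\theta(B_1)-\tilde\theta(B_2)|.$$

All block estimates lie in $\Theta$. Under every $P$, stationarity and (1) give
$$|L_{k+1}-L_k|\le\varepsilon_k/b_{k+1}.\tag{2}$$
On the model, the corrections allowed in (1) will suffice for $\tilde\theta$ to follow the base estimator. Off the model they may accumulate, so that $v_k$ is unbounded. We use exponential tilting to suppress the levels at which this happens.

DEFINITION 3 (*Tilted weights*). Fix a nondecreasing $C^2$ function $\varphi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let $\rho=5/4$. For an array $S=(L_0,\dots,L_K,v_0,\dots,v_{K-1})$, set
$$Y_0=0,\qquad Y_{k+1}=\rho Y_k+\varphi(v_k-\bar v),\tag{3}$$
$$p_k=\frac{2^ke^{-Y_k}}{\sum_{j=0}^K2^je^{-Y_j}},\qquad F_K(S)=\sum_{k=0}^Kp_kL_k .\tag{4}$$

The weights minimize $\sum_k p_k\ln(p_k/2^k)+\sum_k p_kY_k$ over probability vectors. Without a penalty they favor the longest blocks. Once a spread exceeds $\bar v$, the penalty grows geometrically, and the weights concentrate near the level where it reaches one. Since $\rho<\sqrt2$, this growth does not magnify the sampling error of the lower levels too much. As in [23], the exponential form keeps the weights free of singularities: differentiating $p_k$ only multiplies it by derivatives of the penalties.

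LEMMA 2. *For any base estimator, any tuning and any $P\in\mathcal P$, let $S$ be the array of centers and spreads under $P$. Then the limit*
$$\theta^*(P)=\lim_{K\to\infty}F_K(S)$$
*exists, and $\sup_{\mathcal P}|F_K(S)-\theta^*(P)|\le C\varepsilon_K/b_K$ for a constant $C$.*

To estimate $\theta^*$, we take $m$ successive $K$-blocks from the sample, separated by gaps of $s_K$ dates. If $\varepsilon_k\not\to0$, we use $m=1$ and the largest $K$ with $n_K\le n$. If $\varepsilon_k\to0$, we use, for large $n$,
$$K=\min\{k:n_k\ge n\varepsilon_k\},\qquad m=\lfloor n/(n_K+s_K)\rfloor .\tag{5}$$
Repeated halving of the $i$th $K$-block produces $2^{K-k}$ blocks at level $k$. Let $S^{(i)}$ be the array obtained by replacing the expectations in Definition 2 with averages over these blocks, and let $\hat S=m^{-1}\sum_iS^{(i)}$.

DEFINITION 4 (*ETM estimator*). The exponentially tilted multiscale estimator and its variance estimator are
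$$\hat\theta_{\rm ETM}=F_K(\hat S)+\big[\hat\theta_n-F_K(\hat S)\big]_{\zeta_nn^{-1/2}},\qquad \hat\Sigma=\frac n{m^2}\sum_{i=1}^m\hat u_i\hat u_i',$$
where $\hat u_i=DF_K(\hat S)(S^{(i)}-\hat S)$ and $DF_K$ is the derivative of $F_K$.

3.2. *Properties.*

3.2.1. *Behavior under correct specification.* Suitable tuning leaves both the parameter and the estimator unchanged on the model.

THEOREM 3 (Equivalence to the base estimator). (i) *Under Assumption 1 with $\beta=1/2$, the tuning can be chosen so that $\theta^*=\theta_0$ on $\mathcal M$.*

(ii) *Under Assumption 2, it can be chosen so that, in addition, $\varepsilon_k\to0$ and*
$$\inf_{P\in\mathcal M}P[\hat\theta_{\rm ETM}=\hat\theta_n]\to1 .$$

Thus ETM is efficient whenever the base estimator is. Moreover, every stochastic expansion of the base estimator is also one of ETM. The two therefore have the same higher-order bias and variance, in the sense of [19, 23], where these quantities are defined through the terms of such an expansion.

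3.2.2. *Behavior under misspecification.* The next result uses neither Assumption 1 nor Assumption 2.

THEOREM 4 (Uniform asymptotics). *Take any base estimator and any tuning.*

(i) *Uniformly on $\mathcal P$, $n^{1/2}(\hat\theta_{\rm ETM}-\theta^*(P))=O_p(1)$.*

(ii) *If $\varepsilon_k\to0$, there are uniformly bounded matrices $\Sigma_n(P)$ such that, uniformly on $\mathcal P$, the bounded Lipschitz distance between the law of $n^{1/2}(\hat\theta_{\rm ETM}-\theta^*(P))$ and $N(0,\Sigma_n(P))$ tends to zero, and $\hat\Sigma-\Sigma_n(P)=o_p(1)$.*

Theorems 3 and 4 together solve the problem of Section 2.1. They also give confidence intervals. Because $\mathcal P$ contains degenerate laws, we fix a floor $\sigma_0>0$ for the standard deviation. For any vector $u$, the interval
$$u'\hat\theta_{\rm ETM}\pm z_{1-\alpha/2}\,n^{-1/2}\max\{\sigma_0,(u'\hat\Sigma u)^{1/2}\}$$
covers $u'\theta^*(P)$ with asymptotic probability at least $1-\alpha$, uniformly on $\mathcal P$. The limit is exactly $1-\alpha$ wherever $u'\Sigma_n(P)u\ge\sigma_0^2$.

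3.2.3. *The pseudo-true value.* Far from the model, $\theta^*$ depends on the tuning. Near the model it is tied to the true parameter.

THEOREM 5 (Sensitivity). *Consider i.i.d. laws, and let $d_H$ be the Hellinger distance between their marginals.*

(i) *There is a constant $C$ such that $|\theta^*(P)-\theta^*(Q)|\le C\,d_H(P,Q)$ for all $P$ and $Q$.*

(ii) *In the setting of Theorem 3(ii), let $P_u$, $u\ge0$, be a path that is differentiable in quadratic mean at $P_0\in\mathcal M$, with score $\dot\ell$. The path may leave $\mathcal M$. Then*
$$\theta^*(P_u)=\theta_0(P_0)+uE_{P_0}[\psi_{P_0}\dot\ell]+o(u).$$

To first order in the misspecification, $\theta^*$ therefore moves as the influence function of the base estimator dictates. Note also that $\mathcal M$ need not consist of correctly specified laws only. If the base estimator satisfies Assumption 2 around its customary pseudo-true value on some set of misspecified laws, that set can be added to $\mathcal M$. The customary value is then kept there.

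The construction also characterizes the parameters that can be extended. Call a map *estimable at rate $n^{-\beta}$* on a class if some estimator has error $O_p(n^{-\beta})$ uniformly on that class.

THEOREM 6 (Extension). *Let $0<\beta\le1/2$, let $\mathcal M\subset\mathcal P$, and let $\theta_0:\mathcal M\to\mathbb R^d$ be any map. The following are equivalent:*

(a) *$\theta_0$ is bounded and is estimable at rate $n^{-\beta}$ on $\mathcal M$.*

(b) *$\theta_0$ is the restriction of a map that is estimable at rate $n^{-\beta}$ on all of $\mathcal P$.*

The uniformity in Assumptions 1 and 2 cannot be dropped, even if it is also dropped from the conclusion.

THEOREM 7. *Let $\mathcal M$ consist of the i.i.d. laws on $\mathbb R$ with compact support and with mean $\theta_0(P)\in[0,1]$. The sample mean is exactly linear at each $P\in\mathcal M$. Yet no extension of $\theta_0$ has an estimator that is consistent at every i.i.d. law.*

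**4. Examples.** We return to the three cases in the Introduction. Let $g(x,\theta)$ be a vector of moment functions, let $G$ be the derivative of $E[g(x_t,\theta)]$ at $\theta_0$, and let $\Omega$ be the long-run variance of $g(x_t,\theta_0)$.

ASSUMPTION 3 (*Identification on the model*). For some constant $C$ and all $P\in\mathcal M$:

1. $E[g(x_t,\theta_0)]=0$, and $\Theta$ contains the ball of radius $1/C$ about $\theta_0$.
2. $|E[g(x_t,\theta)]|\ge|\theta-\theta_0|/C$ for all $\theta\in\Theta$.
3. The eigenvalues of $\Omega$ lie in $[1/C,C]$.

In the following cases, all bounds are uniform on $\mathcal M$, and two-step GMM starts from the identity weighting matrix.

(a) *Time series.* Here $g=z(y-w'\theta)$, and $(y,w,z)$ has bounded twelfth moments. The base estimator is two-step GMM with a Bartlett HAC matrix whose bandwidth satisfies $\ell_n\to\infty$ and $\ell_n^2/n\to0$.

(b) *Instrumental variable quantile regression.* Here $g=z(\tau-1\{y\le w'\theta\})$, and the laws in $\mathcal M$ are i.i.d. The vector $(w,z)$ is bounded, and the conditional density of $y$ given $(w,z)$ is bounded and Lipschitz in $y$. The base estimator is two-step GMM.

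(c) *Empirical likelihood.* The laws in $\mathcal M$ are i.i.d., and $g$ is twice continuously differentiable in $\theta$. On $\Theta$, $g$ and these derivatives have an envelope with bounded fourth moment. The base estimator is EL.

THEOREM 8. *Under Assumption 3, in each of the cases* (a)–(c), *Assumption 2 holds with*
$$\psi_P=-(G'\Omega^{-1}G)^{-1}G'\Omega^{-1}g(\cdot,\theta_0).$$
*Hence a suitably tuned ETM estimator has the efficient GMM variance $(G'\Omega^{-1}G)^{-1}$ on $\mathcal M$, and satisfies both parts of Theorem 4 on all of $\mathcal P$.*

Cases (a) and (b) restore the rate that is lost in [9] and [12]. In case (c), ETM shares the higher-order properties of EL, as ETEL does. The theory of ETEL under misspecification requires exponential moments, a unique population optimum and a nonsingular Jacobian ([23], Theorem 10). ETM requires none of these, and it also tolerates unmodeled serial dependence.

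**5. Conclusion.** Efficiency in a model and root $n$ inference outside it are compatible whenever the parameter is bounded and the efficient estimator satisfies Assumption 2. The known losses of rate can be avoided by a different choice of pseudo-true value.

The generality has costs. The tuning in Theorem 3 depends on uniform bounds for the model, and Theorem 7 shows that some such bounds are needed. If the tuning is too tight, inference about $\theta^*$ remains valid, but $\theta^*$ may differ from $\theta_0$ on part of the model. Unlike the target of ETEL, $\theta^*$ is not defined by minimizing a familiar discrepancy. Finally, the results are asymptotic, and we make no claim about performance in small samples.

## APPENDIX: PROOFS

Constants $C$ may change from line to line. They never depend on $P$, $k$, $K$, $m$ or $n$. We use three standard inequalities, which hold for every $P\in\mathcal P$.

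(M1) If $U$ and $V$ are functions of two stretches of data at distance at least $j$, and $1/r+1/r'<1$, then $|{\rm Cov}(U,V)|\le8a_j^{1-1/r-1/r'}\|U\|_r\|V\|_{r'}$ ([7], Section 1.2.2).

(M2) If $U_1,\dots,U_M$ are centered functions of successive disjoint stretches, and $2\le q<q'$, then $\|\sum_iU_i\|_q\le CM^{1/2}\max_i\|U_i\|_{q'}$ ([7], Section 1.4.1).

(M3) If $U_1,\dots,U_M$ are complex functions, of modulus at most one, of successive stretches at distance at least $j$, then $|E\prod_iU_i-\prod_iEU_i|\le16Ma_j$ [27].

Note that $a_{s_k}$ tends to zero faster than any geometric sequence.

PROOF OF THEOREM 1. Fix an integer $\ell>16H^2$ and put $r=(\ell/n)^{1/2}/2$. Let $e_t,u_t$ be independent standard normal variables. Under $P_0$, let $x_t=(e_t,1+u_t)'$. Under $P_1$, add $(r/\ell)\sum_{j=1}^\ell u_{t-j}$ to the first coordinate.

The process under $P_1$ is $\ell$-dependent, and its covariance operator lies between $(1-r)^2I$ and $(1+r)^2I$. Linear functions of its past and of its future thus have correlation $O(r)$. For a Gaussian process, the largest such correlation bounds the mixing coefficient [15]. Hence $P_1\in\mathcal G$ for large $n$.

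We have $\theta_{\rm GMM}=-\Omega_{12}/\Omega_{22}$, which is $0$ under $P_0$ and $-r$ under $P_1$. These values are more than $2Hn^{-1/2}$ apart. Conditioning on all the $u_t$ bounds the Kullback–Leibler divergence between the two sample laws by $nr^2/(2\ell)=1/8$. By Pinsker's inequality their total variation distance is at most $1/4$, so the two error probabilities sum to at least $3/4$. $\square$

PROOF OF LEMMA 2. Let $\kappa\le\infty$ be the first $k$ with $Y_k\ge1$ under $P$, and put
$$c=\min(\kappa,K).$$
This index is also used in Lemmas 11 and 12. By (3), $Y_c\le9/4$. If $c<K$, then $Y_c\ge1$.

Consider any numbers $y_k\ge0$ with $y_{k+1}\ge\rho y_k$. Suppose that $y_c\le A$, and that either $y_c\ge1/2$ or $K-c\le A$. The weights proportional to $2^ke^{-y_k}$ satisfy $p_k\le p_k/p_c\le2^{k-c}e^{A-y_k}$. If $y_c\ge1/2$, then $y_k\ge\rho^{k-c}/2$ for $k>c$. In either case,
$$p_k\le C_A2^{-(c-k)}\quad(k\le c),\qquad p_k\le C_A32^{-(k-c)}\quad(k>c).\tag{6}$$
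In particular, (6) holds for $y_k=Y_k$.

Let $e_k=\varepsilon_k/b_k$, so that $\sqrt2\le e_k/e_{k+1}\le1.6$. By (2), $|L_j-L_k|\le Ce_k$ for $j\ge k$. Then (6) gives
$$|L_{K+1}-F_K|\le C\sum_kp_ke_k\le Ce_c\le C(1.6)^{K-c}e_K.$$
Now $F_{K+1}-F_K=\pi(L_{K+1}-F_K)$, where $\pi$ is the last weight in $F_{K+1}$. We have $\pi\le C32^{-(K-c)}$. This is trivial if $c=K$, and otherwise follows from (6) with $K+1$ in place of $K$. Thus $|F_{K+1}-F_K|\le Ce_K$, and summation proves the lemma. $\square$

Theorems 3 and 4 rest on the next five lemmas.

LEMMA 9. *Let $2<q<q'$. There are $\chi<1$ and $C_1\ge1$, depending only on $q$, with the following property. If $U_1,U_2$ are identically distributed functions of the two halves of a $(k+1)$-block, then*
$$\|(U_1+U_2)/\sqrt2\|_q\le\chi\|U_1\|_q+C_1\|U_1\|_1+C2^{-k}\|U_1\|_{q'} .$$

PROOF. For $a,b\ge0$, $(a+b)^q\le a^q+b^q+C(a^{q-1}b+ab^{q-1})$. By (M1),
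$$E[|U_1|^{q-1}|U_2|]\le\|U_1\|_q^{q-1}\|U_1\|_1+8a_{s_k}^{1-q/q'}\|U_1\|_{q'}^q,$$
and the same holds with the indices exchanged. Taking $q$th roots bounds the left side of the claim by
$$2^{1/q-1/2}\|U_1\|_q+C\|U_1\|_q^{1-1/q}\|U_1\|_1^{1/q}+C2^{-k}\|U_1\|_{q'}.$$
Since $2^{1/q-1/2}<1$, Young's inequality applied to the middle term completes the proof. $\square$

The following lemma allows $b_k=2^{\beta k}$ in Definition 2, with $\beta$ as in Assumption 1. Under that assumption we set $\psi_P=0$ and $q_0=4$. Under Assumption 2 we set $\beta=1/2$. For a $k$-block $B$, let
$$Z(B)=\theta_0(P)+n_k^{-1}\sum_{t\in B}\psi_P(x_t),\qquad D(B)=b_k(\tilde\theta(B)-Z(B)).$$
The law of $D(B)$ depends on $B$ only through $k$, so we also write $D_k$.

LEMMA 10. *Fix $q\in(2,q_0)$. Under either assumption, the radii can be chosen so that $\|D_k\|_q\le C\varepsilon_k$ for all $k$ and all $P\in\mathcal M$. Under Assumption 2, they can be chosen to tend to zero.*

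PROOF. For a $(k+1)$-block $B$, equation (1) reads
$$D(B)=W+[U-W]_{\varepsilon_k},\tag{7}$$
where $U=b_{k+1}(\hat\theta(B)-Z(B))$ and
$$W=2^{\beta-1}(D(B_1)+D(B_2))+R,\qquad R=b_{k+1}\big(\tfrac12(Z(B_1)+Z(B_2))-Z(B)\big).$$
In $R/b_{k+1}$, the term $\psi_P(x_t)$ has coefficient $s_k/(2n_kn_{k+1})$ in the halves and $-1/n_{k+1}$ in the gap. By (M2), $\|R\|_q\le C(s_k/n_k)^{1/2}\le C2^{-k/4}$. Since $\Theta$ is bounded, $\|D_k\|_{q_0}\le Cb_k$. Lemma 9 and $2^{\beta-1}\le2^{-1/2}$ now give
$$\|W\|_q\le\chi\|D_k\|_q+C_1\|D_k\|_1+C_22^{-k/4},\qquad\|D_0\|_q\le C_2,\tag{8}$$
with a constant $C_2>0$ that does not depend on the radii.

*Choice of the radii.* Let $\gamma=\max\{0.9,(1+\chi)/2\}$. Put $r_1=(\gamma-\chi)r/(2C_1)$, with $r>0$ so small that $(2r)^q\le\gamma r_1$. Let
$$\delta=\min\{1/2,\ (\gamma-\chi)r/8,\ \gamma r_1/6\}.$$
Let $u_k$ be the least $u\ge0$ such that $\sup_{\mathcal M}P[|U|>u]\le\delta^q$. Each $u_k$ is finite, because $\|U\|_{q_0}\le Cb_k$. The sequence is bounded under Assumption 1 and tends to zero under Assumption 2. Define
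$$\varepsilon_k=\delta^{-1}\sup_{j\ge0}\ \gamma^{(k-j)_+}\max\{u_j,C_22^{-j/4}\}.$$
Then $\gamma\varepsilon_k\le\varepsilon_{k+1}\le\varepsilon_k$ and $\delta\varepsilon_k\ge\max\{u_k,C_22^{-k/4}\}$. If $u_k\to0$, then $\varepsilon_k\to0$.

*Induction.* We claim that $\|D_k\|_q\le r\varepsilon_k$ and $\|D_k\|_1\le r_1\varepsilon_k$. This holds for $k=0$, since $C_2\le\delta\varepsilon_0$ and $\delta\le r_1\le r$. Suppose that it holds for $k$, and let $V=|W|/\varepsilon_k$. By (8),
$$\|V\|_q\le\chi r+(\gamma-\chi)r/2+\delta\le\gamma r-3\delta.$$
By (7), $|D(B)-U|=(|W-U|-\varepsilon_k)_+$ and $|D(B)|\le|W|+\varepsilon_k$. Use the first relation when $|U|\le\delta\varepsilon_k$, and the second otherwise. This gives
$$|D(B)|/\varepsilon_k\le\delta+(V-1/2)_++2\cdot1\{|U|>\delta\varepsilon_k\}.$$
The indicator has $L^q$ norm at most $\delta$, so $\|D_{k+1}\|_q\le\gamma r\varepsilon_k$. Since $(V-1/2)_+\le2^{q-1}V^q$, we also have
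$$\|D_{k+1}\|_1\le(3\delta+2^{q-1}r^q)\varepsilon_k\le\gamma r_1\varepsilon_k.$$
As $\gamma\varepsilon_k\le\varepsilon_{k+1}$, the claim holds for $k+1$. $\square$

We return to $b_k=2^{k/2}$, an arbitrary tuning and an arbitrary $P\in\mathcal P$. For an array $h$ with center entries $h_k^L$ and spread entries $h_k^v$, define
$$\omega_k=(1+|k-c|)2^{(k-c)_+/2},\qquad\|h\|_*=b_K\max\Big\{\max_{k\le K}\frac{|h_k^L|}{\omega_k},\ \max_{k<K}\frac{|h^v_k|}{b_k\omega_k}\Big\}.$$

LEMMA 11. *For all $K$ and $m\ge1$, $E\|\hat S-S\|_*^6\le Cm^{-3}$. In particular, $E\|S^{(i)}-S\|_*^6\le C$.*

PROOF. For a $k$-block $B$, let $\xi_k=\xi(B)=b_k(\tilde\theta(B)-L_k)$. Then $\xi_0=0$ and $|\xi_k|\le Cb_k$. By (1) and (2), $\xi_{k+1}$ differs from $(\xi(B_1)+\xi(B_2))/\sqrt2$ by at most $2\varepsilon_0$. Lemma 9, with $q=8$, and the triangle inequality give the two bounds
$$\|\xi_{k+1}\|_8\le\chi\|\xi_k\|_8+C_1\|\xi_k\|_1+C,\qquad\|\xi_{k+1}\|_8\le\sqrt2\|\xi_k\|_8+C.\tag{9}$$
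Let $e=\xi(B_1)/|\xi(B_1)|$, with $0/0=0$. Since $\xi(B_2)$ is centered, (M1) yields
$$v_k\ge E[e'(\xi(B_1)-\xi(B_2))]\ge\|\xi_k\|_1-Ca_{s_k}b_k\ge\|\xi_k\|_1-C.$$
For $k\le c-2$ we have $\varphi(v_k-\bar v)\le Y_{k+1}<1$. Hence $v_k<\bar v+1$ and $\|\xi_k\|_1\le C$. Apply the first bound in (9) for these $k$, and the second for the remaining ones. The result is
$$\|\xi_k\|_8\le C2^{(k-c)_+/2}\quad\text{for all }k.$$

The entries $\hat L_k$ and $\hat v_k$ of $\hat S$ are unbiased averages over $m2^{K-k}$ and $m2^{K-k-1}$ disjoint blocks, respectively. By (M2),
$$\|\hat L_k-L_k\|_6\le\frac{C\|\xi_k\|_8}{b_K\sqrt m},\qquad\|\hat v_k-v_k\|_6\le\frac{Cb_k\|\xi_k\|_8}{b_K\sqrt m}.$$
Bound the sixth power of the maximum in $\|\cdot\|_*$ by the sum of the sixth powers, and use $\sum_k(1+|k-c|)^{-6}\le C$. $\square$

LEMMA 12. *For each $H$ there is $C_H$ such that, at every array $\bar S$ with $\|\bar S-S\|_*\le H$,*
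$$|DF_K(\bar S)h|\le C_H\|h\|_*/b_K,\qquad|D^2F_K(\bar S)(h,\tilde h)|\le C_H\|h\|_*\|\tilde h\|_*/b_K .$$

PROOF. Let $\|h\|_*,\|\tilde h\|_*\le1$, and write $\partial,\tilde\partial$ for the corresponding directional derivatives. Put $\sigma=b_c/b_K\le1$. Then $|h_j^v|\le\sigma2^{(j-c)/2}\omega_j$. Because $\rho<\sqrt2$,
$$\sum_{j<k}\rho^{k-1-j}|h^v_j|\le C\sigma3^{(k-c)_+}.$$
Now $Y_k=\sum_{j<k}\rho^{k-1-j}\varphi(v_j-\bar v)$, and $\varphi'$ and $\varphi''$ are bounded. At every array, therefore,
$$|\partial Y_k|\le C_3\sigma3^{(k-c)_+},\qquad|\partial\tilde\partial Y_k|\le C\sigma^29^{(k-c)_+}.\tag{10}$$

In particular, $|Y_c(\bar S)-Y_c(S)|\le C_3H\sigma$, so $Y_c(\bar S)\le9/4+C_3H$. If $c<K$ and $C_3H\sigma\le1/2$, then $Y_c(\bar S)\ge1/2$. In all other cases $K-c$ is bounded in terms of $H$. Thus (6) holds for the weights at $\bar S$, with a constant depending on $H$.

We have $\partial p_k=-p_k(\partial Y_k-\sum_jp_j\partial Y_j)$. This identity, its derivative, (6) and (10) give
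$$|\partial p_k|\le C_H\sigma p_k3^{(k-c)_+},\qquad|\partial\tilde\partial p_k|\le C_H\sigma^2p_k9^{(k-c)_+}.$$
Let $\bar L_k$ be the center entries of $\bar S$. Since the weights sum to one,
$$\partial F_K=\sum_kp_kh_k^L+\sum_k\partial p_k\,(\bar L_k-\bar L_c),$$
$$\partial\tilde\partial F_K=\sum_k(\tilde\partial p_k\,h_k^L+\partial p_k\,\tilde h_k^L)+\sum_k\partial\tilde\partial p_k\,(\bar L_k-\bar L_c).$$
Here $|h_k^L|,|\tilde h_k^L|\le\omega_k/b_K$. By (2) and the bound on $\bar S-S$,
$$|\bar L_k-\bar L_c|\le C_H(1+|k-c|)2^{|k-c|/2}/b_c.$$
As $\sigma/b_c=1/b_K$, both derivatives are bounded by
$$\frac{C_H}{b_K}\sum_kp_k\,9^{(k-c)_+}(1+|k-c|)2^{|k-c|/2}.$$
The sum is bounded by (6). $\square$

LEMMA 13. *Let $\eta_i=b_KDF_K(S)(S^{(i)}-S)$. The $\eta_i$ are centered and identically distributed, and $\|\eta_i\|_6\le C$. Uniformly on $\mathcal P$,*
$$b_K\sqrt m\,(F_K(\hat S)-\theta^*)=m^{-1/2}\sum_i\eta_i+O_p(m^{-1/2})+O(\varepsilon_K\sqrt m).\tag{11}$$
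*The ratio $n/(mb_K^2)$ is bounded and bounded away from zero. Under* (5), *we have $K\to\infty$, $m\to\infty$, $m\le1/\varepsilon_K$ and $mn_K/n\to1$, so both remainders in* (11) *vanish.*

PROOF. The moment bound follows from Lemmas 11 and 12. By Lemma 11, the event $\|\hat S-S\|_*\le Hm^{-1/2}$ has probability at least $1-CH^{-6}$. On that event, Taylor's formula and Lemma 12 bound the error in linearizing $F_K$ at $S$ by $C_HH^2/(mb_K)$. Together with Lemma 2, this gives (11).

In the design with $m=1$, we have $2^K\le n<n_{K+1}\le C2^K$. Under (5), $K\to\infty$ because the radii are positive, and
$$n\varepsilon_K\le n_K\le3n_{K-1}<3n\varepsilon_{K-1}=o(n).$$
Since $s_K/n_K\to0$, the remaining claims follow. $\square$

PROOF OF THEOREM 3. Take the radii of Lemma 10. On $\mathcal M$, $|L_k-\theta_0|\le C\varepsilon_k/b_k$. By (M2), for a $k$-block $B$,
$$v_k\le2\|D_k\|_1+2b_k\|Z(B)-\theta_0\|_1\le C.$$
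Let $\bar v$ be this last bound. Then all $Y_k$ vanish on $\mathcal M$, so $p_k=2^k/(2^{K+1}-1)$ and $F_K(S)\to\theta_0$. This proves (i) and the corresponding claim in (ii).

Now let Assumption 2 hold. On $\mathcal M$ we have $\varphi'(v_k-\bar v)=0$, so $DF_K(S)h=\sum_kp_kh^L_k$. Lemma 13 gives
$$F_K(\hat S)-\theta_0=\sum_kp_k(\hat L_k-L_k)+o_p(n^{-1/2}).$$
Let $I_k$ be the union of the $m2^{K-k}$ blocks used in $\hat L_k$. Let $\bar\psi_k$ and $\bar\psi$ be the averages of $\psi_P(x_t)$ over $I_k$ and over the whole sample. Then $\hat L_k-L_k-\bar\psi_k$ is the average of $(D(B)-ED_k)/b_k$ over those blocks. By (M2) and Lemma 10, its $L^2$ norm is at most $C\varepsilon_kn^{-1/2}$.

By (M1), the autocovariances of $\psi_P(x_t)$ are absolutely summable, uniformly on $\mathcal M$. The squared coefficients in $\bar\psi_k-\bar\psi$ sum to $1/|I_k|-1/n$. Hence
$$n\|\bar\psi_k-\bar\psi\|_2^2\le C\Big(\frac n{|I_k|}-1\Big),\qquad\frac n{|I_k|}=\frac n{mn_K}\cdot\frac{n_K2^{-K}}{n_k2^{-k}} .$$
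Both this bound and $\varepsilon_k$ are bounded in $k$, and both tend to zero uniformly over $K/2\le k\le K$. These levels carry total weight tending to one. Thus $F_K(\hat S)-\theta_0=\bar\psi+o_p(n^{-1/2})$.

By Assumption 2, $n^{1/2}(\hat\theta_n-F_K(\hat S))=o_p(1)$ uniformly on $\mathcal M$. Choose $\zeta_n\to0$ so slowly that
$$\sup_{\mathcal M}P\big[n^{1/2}|\hat\theta_n-F_K(\hat S)|>\zeta_n\big]\to0.$$
Outside this event, $\hat\theta_{\rm ETM}=\hat\theta_n$. $\square$

PROOF OF THEOREM 4. Since $|\hat\theta_{\rm ETM}-F_K(\hat S)|\le\zeta_nn^{-1/2}$, it suffices to consider $F_K(\hat S)$. Part (i) follows from Lemma 13 and (M2).

For (ii), put $\Sigma_n(P)=n(mb_K^2)^{-1}{\rm Var}(\eta_1)$. These matrices are uniformly bounded. Take any sequence $P_n$, and a subsequence along which $\Sigma_n(P_n)\to\Sigma$. We have $m\le1/\varepsilon_K\le C(0.9)^{-K}$, so $ma_{s_K}\to0$. By (M3), the characteristic function of $m^{-1/2}\sum_i\eta_i$ differs by $o(1)$, uniformly in its argument, from the one obtained with independent summands. Lyapunov's theorem and (11) give the limit $N(0,\Sigma)$ for $n^{1/2}(F_K(\hat S)-\theta^*)$. Every subsequence has a further subsequence of this kind, so the normal approximation is uniform.

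On the event $\|\hat S-S\|_*\le1$, Lemma 12 gives
$$|b_K\hat u_i-\eta_i|\le C\|\hat S-S\|_*\big(1+\|S^{(i)}-S\|_*\big).$$
By Lemma 11, $m^{-1}\sum_i|b_K\hat u_i-\eta_i|^2=o_p(1)$. By (M2) with $q=2$ and $q'=3$, $m^{-1}\sum_i\eta_i\eta_i'-{\rm Var}(\eta_1)=o_p(1)$. The Cauchy–Schwarz inequality now gives $\hat\Sigma-\Sigma_n(P)=o_p(1)$. $\square$

The next two proofs use a two-point argument. Suppose that an estimator is within $r$ of its target with probability at least $3/4$ under each of two laws, and that the two sample laws are within $1/3$ in total variation. Then the two events intersect, so the targets differ by at most $2r$.

PROOF OF THEOREM 5. (i) By Theorem 4(i), there is $H$ such that, for all large $n$ and all $P$, ETM is within $Hn^{-1/2}$ of $\theta^*(P)$ with probability at least $3/4$. With $d_H^2=\int(\sqrt{dP}-\sqrt{dQ})^2$, the sample laws are within $n^{1/2}d_H$ in total variation. For small $d_H$, apply the two-point argument with $n=\lfloor1/(9d_H^2)\rfloor$. For other values of $d_H$, use the boundedness of $\Theta$.

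(ii) Let $u\downarrow0$ and $n=\lfloor u^{-2}\rfloor$. Theorem 3(ii) and Le Cam's third lemma ([24], Example 6.7 and Lemma 25.14) show that, under $P_u$, $n^{1/2}(\hat\theta_{\rm ETM}-\theta_0(P_0))$ has a normal limit with mean $E_{P_0}[\psi_{P_0}\dot\ell]$. By Theorem 4(ii), $n^{1/2}(\hat\theta_{\rm ETM}-\theta^*(P_u))$ is tight, and all its limit laws are centered normal. The difference of these two sequences is not random. It must therefore converge to $E_{P_0}[\psi_{P_0}\dot\ell]$. $\square$

PROOF OF THEOREM 6. Assume (a). Let $\Theta$ be a closed ball containing the range of $\theta_0$, and project the estimator on $\Theta$. Then Assumption 1 holds. For $\beta=1/2$, apply Theorems 3(i) and 4(i).

For $\beta<1/2$, use Definition 2 with $b_k=2^{\beta k}$ and the radii of Lemma 10. By (2), $L_k$ has a limit $L_\infty(P)$, and $|L_k-L_\infty|\le C/b_k$ on $\mathcal P$. By Lemma 10, $L_\infty=\theta_0$ on $\mathcal M$. With $\xi_k=b_k(\tilde\theta(B)-L_k)$, equation (1) and (M1) give
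$$\|\xi_{k+1}\|_2\le2^{\beta-1/2}\|\xi_k\|_2+C,$$
so $\|\xi_k\|_2$ is bounded on $\mathcal P$. Hence $\tilde\theta$, computed on a longest block contained in the sample, estimates $L_\infty$ at rate $n^{-\beta}$.

Assume (b), and call the extension $\theta^*$. Only boundedness needs proof. Fix $n$ such that the estimator is within $1$ of $\theta^*(P)$ with probability at least $3/4$, for every $P\in\mathcal P$. Fix $x^\circ\in\mathcal X$. Obtain $P^u$ from $P$ by replacing each observation by $x^\circ$, independently and with probability $u$. This does not increase the mixing coefficients ([6], Theorem 5.2), so $P^u\in\mathcal P$. The sample laws under $P^u$ and $P^{u'}$ are within $n|u-u'|$ in total variation. Applying the two-point argument $3n$ times gives $|\theta^*(P)-\theta^*(P^1)|\le6n$, and $P^1$ does not depend on $P$. $\square$

PROOF OF THEOREM 7. We use a continuity argument of the kind found in [16]. The distributions on $\mathbb R$ form a complete metric space under total variation. Those with compact support and mean $0$ are dense: truncate a given law, and adjust its mean with a small and distant atom. The same is true of those with mean $1$.

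Suppose that $T_n$ is consistent for an extension at every i.i.d. law, and let $\bar T_n$ be its projection on $[0,1]$. The functions $P\mapsto E_P[\bar T_n]$ are continuous and converge pointwise. By Baire's theorem, their limit has a point of continuity. But the limit is $0$ on one dense set and $1$ on another, a contradiction. $\square$

PROOF OF THEOREM 8. We run the arguments of [19, 20] along an arbitrary sequence in $\mathcal M$. Let $\mu(\theta)=E[g(x_t,\theta)]$, let $\hat g(\theta)$ be the sample average, and put $\nu_n=n^{1/2}(\hat g-\mu)$. In all three cases, $|G|\le C$, $\|g(x_t,\theta_0)\|_4\le C$ and $|\mu(\theta)-G(\theta-\theta_0)|\le C|\theta-\theta_0|^2$. Moreover,
$$\sup_\Theta|\nu_n|=O_p(1),\qquad\nu_n(\theta_n)-\nu_n(\theta_0)=o_p(1)\ \text{ whenever }\theta_n-\theta_0=o_p(1).\tag{12}$$
In case (a), (12) follows from linearity and (M2). In case (b), the coordinates of $g$ form bounded Vapnik–Chervonenkis classes, which are Donsker uniformly in $P$ ([25], Theorem 2.8.3), and $\|g(x_t,\theta)-g(x_t,\theta_0)\|_2^2\le C|\theta-\theta_0|$. In case (c), (12) follows from the bracketing inequality for Lipschitz classes ([24], Example 19.7 and Corollary 19.35).

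Call a random sequence $\theta_n$ *close* if $\hat g(\theta_n)=O_p(n^{-1/2})$. By Assumption 3 and (12), this is equivalent to $\theta_n-\theta_0=O_p(n^{-1/2})$. For a close sequence, $\hat g(\theta_n)'\Omega^{-1}\hat g(\theta_n)=Q(\theta_n)+o_p(n^{-1})$, where
$$Q(\theta)=|\Omega^{-1/2}(\hat g(\theta_0)+G(\theta-\theta_0))|^2.$$
Assumption 3 bounds the Hessian of $Q$ away from singularity. The minimizer of $Q$ is $\theta^\circ=\theta_0+n^{-1}\sum_t\psi_P(x_t)$, which lies in $\Theta$ with probability tending to one and is close. It therefore suffices to show that
$$\hat\theta_n\text{ is close}\quad\text{and}\quad Q(\hat\theta_n)\le Q(\theta^\circ)+o_p(n^{-1}).\tag{13}$$

In cases (a) and (b), the first-step estimate is close, and (13) follows once $\hat\Omega-\Omega=o_p(1)$. In case (b), this is a consequence of the uniform law of large numbers for bounded Vapnik–Chervonenkis classes. In case (a), the autocovariances and fourth cumulants of $g(x_t,\theta_0)$ are absolutely summable, with bounds that depend only on the moment and mixing bounds ([1], Lemma 1). Each sample autocovariance thus has variance $O(n^{-1})$, uniformly in the lag. Inserting the first-step estimate changes it by $O_p(n^{-1/2})$, again uniformly in the lag. The stochastic error of $\hat\Omega$ is therefore $O_p(\ell_nn^{-1/2})$, and its bias vanishes by (M1).

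In case (c), EL minimizes
$$\Lambda(\theta)=\sup_\lambda n^{-1}\sum_t\ln(1+\lambda'g(x_t,\theta)).$$
We have $\max_t\sup_\Theta|g(x_t,\theta)|=O_p(n^{1/4})$. Uniformly in $\theta$ and in $|\lambda|\le n^{-1/3}$, the average above therefore equals $\lambda'\hat g(\theta)-(1+o_p(1))\lambda'\hat\Omega(\theta)\lambda/2$, where $\hat\Omega(\theta)$ is the sample second moment of $g$. For close $\theta_n$, $\hat\Omega(\theta_n)=\Omega+o_p(1)$, and concavity in $\lambda$ gives $2\Lambda(\theta_n)=Q(\theta_n)+o_p(n^{-1})$. Taking $\lambda$ of length $n^{-1/2}$ in the direction of $\hat g(\hat\theta_n)$ yields
$$n^{-1/2}|\hat g(\hat\theta_n)|-O_p(n^{-1})\le\Lambda(\hat\theta_n)\le\Lambda(\theta_0)=O_p(n^{-1}).$$
Thus $\hat\theta_n$ is close, and $\Lambda(\hat\theta_n)\le\Lambda(\theta^\circ)$ gives (13).

Assumption 2 now holds in all three cases, and Theorems 3(ii) and 4 give the remaining claims. $\square$
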